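\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\w}{\omega}
\newcommand{\wD}{\omega^{\mathrm D}}
\newcommand{\wE}{\omega^{\mathrm E}}
\newcommand{\wG}{\omega^{\mathrm G}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Jackson inequalities of arbitrary order in $L_p$, $0<p<1$]{Jackson inequalities of arbitrary order in $L_p$, $0<p<1$, on the sphere and on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A17, 41A25, 41A27, 41A40, 41A63}
\keywords{Jackson inequality, quasi-norm, spherical polynomials, rotation moduli of smoothness, eigenfunctions of the Laplacian}

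\begin{abstract}
The Jackson inequality $E_n(f)_p\le C\w_r(f,1/n)_p$ on the sphere is proved for all $0<p<1$ and all orders $r$, both for the modulus of Ditzian and for the smaller modulus of Dai and Xu. It is derived from a theorem on closed Riemannian manifolds: a modulus generated by a measure-preserving flow satisfies the Jackson inequality if and only if the velocities of the flow span every tangent space. Matching inverse and realization theorems are given. Two applications concern the sphere. The moduli of Ditzian and of Dai and Xu are equivalent exactly when $r=1$ or $1<p<\infty$. For $0<p<1$, the optimal rate of decay of Ditzian's modulus is $t^{\max(r,1/p)}$, whereas on the circle it is $t^{r-1+1/p}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sp$ be the unit sphere of $\R^d$, $d\ge3$, and let $L_p(\Sp)$, $0<p\le\infty$, be the Lebesgue space of the surface measure (the space of continuous functions if $p=\infty$). We write $\Pi_n$ for the spherical polynomials of degree at most $n$ and put
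$$
E_n(f)_p=\inf_{P\in\Pi_n}\|f-P\|_p .
$$

On the sphere, differences are formed with rotations. For a real skew-symmetric $d\times d$ matrix $A$ and $r\in\N$, let
$$
\Delta_{h,A}^rf(x)=\sum_{\nu=0}^r(-1)^{r-\nu}\binom r\nu f(e^{\nu hA}x).
$$
The modulus of smoothness of Ditzian \cite{D99} and the modulus in Euler angles of Dai and Xu \cite{DX} are, respectively,
$$
\wD_r(f,t)_p=\sup_{\|A\|\le1}\,\sup_{|h|\le t}\|\Delta^r_{h,A}f\|_p,
\qquad
\wE_r(f,t)_p=\max_{i<j}\,\sup_{|h|\le t}\|\Delta^r_{h,A_{ij}}f\|_p .
$$
Here $\|A\|$ is the operator norm, and $e^{hA_{ij}}$ is the rotation by the angle $h$ in the plane of the coordinates $x_i,x_j$. Clearly, $\wE_r\le\wD_r$.

For $1\le p\le\infty$ and every $r$, the Jackson inequality
\begin{equation}\label{J}
E_n(f)_p\le C\w_r(f,1/n)_p
\end{equation}
holds with either modulus (see \cite{D04} and \cite{DX}). The proofs use bounded convolution operators that commute with rotations.

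For $0<p<1$ such operators are not available, since $L_p$ has no nonzero continuous linear functionals. On the circle and on the torus, where translations commute, \eqref{J} is nevertheless true for every $r$. This goes back to Storozhenko, Krotov, and Oswald \cite{SKO}, Ivanov \cite{Iv}, and Storozhenko and Oswald \cite{SO}. On the sphere, Dai and Ditzian \cite{DD} proved that
\begin{equation}\label{J1}
E_n(f)_p\le C\wD_1(f,1/n)_p,\qquad 0<p<1 .
\end{equation}
For a nonconstant smooth function, \eqref{J1} gives no more than $E_n(f)_p=O(n^{-1})$. To our knowledge, it has remained open whether \eqref{J} holds on the sphere for $0<p<1$ and $r\ge2$. We prove that it does, even with the smaller modulus:
$$
E_n(f)_p\le C\wE_r(f,1/n)_p,\qquad 0<p<1,\quad r,n\in\N
$$
(see Theorem~\ref{thS}). Together with the inverse inequality, this describes the functions with $E_n(f)_p=O(n^{-\alpha})$ for every $\alpha>0$.

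The symmetry of the sphere plays no role in the proof. We obtain the same inequality for approximation by eigenfunctions of the Laplacian on any closed connected Riemannian manifold. The differences may be taken along geodesics, or along any finite family of divergence-free vector fields that spans the tangent spaces (see Theorem~\ref{thJ}). The spanning condition is also necessary (see Proposition~\ref{prSharp}). For earlier work on manifolds with $p\ge1$, see Ragozin \cite{Ra} and Geller and Pesenson \cite{GP}.

A related question is whether the two spherical moduli are equivalent. Dai and Xu \cite{DX} showed that they are if $1<p<\infty$ and $r=1,2$. We prove that
$$
\wE_r(f,t)_p\asymp\wD_r(f,t)_p\ \text{ for all } f
\quad\Longleftrightarrow\quad r=1\ \text{ or }\ 1<p<\infty
$$
(see Theorem~\ref{thEq}). We also find a difference between the sphere and the circle. On the circle, a spline of degree $r-1$ with simple knots has $r$th modulus of order $t^{r-1+1/p}$. On the sphere, for $0<p<1$, the best possible order of $\wD_r(f,t)_p$ for nonconstant $f$ is $t^{\max(r,1/p)}$ (see Theorem~\ref{thSat}).

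Our starting point is an idea of Kolomoitsev \cite{K}, who estimated the best approximation of a function of one variable in $L_p$, $0<p<1$, by that of its derivative. He examines a polynomial of degree $\lambda$ at the step $1/\lambda$, where the Stechkin--Nikolskii inequality turns differences into derivatives. He then passes to a larger step by the dilation inequality, at the price of $1/p-1$ additional powers, and repeats this along a geometric sequence of degrees. What matters for us is that the price is a \emph{fixed} power, so that errors of a sufficiently high order can be absorbed. We use this twice. It gives a Stechkin--Nikolskii inequality on a manifold (Lemma~\ref{lemSN}). It also removes a remainder term, caused by the noncommutativity of the flows, from a preliminary Jackson inequality (Lemma~\ref{lemRem}).

Section~2 deals with manifolds. The direct theorem is in Subsection~2.1, the realization and inverse theorems are in Subsection~2.2, and the necessity of the spanning condition is in Subsection~2.3. Section~3 deals with the sphere. It treats best approximation in Subsection~3.1, the comparison of the two moduli in Subsection~3.2, and the optimal rate of decay in Subsection~3.3.

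Throughout, $q=\min(p,1)$, so that $\|\cdot\|_p^q$ is subadditive. The positive constants $C$ and $c$, and those implied by $\asymp$, may depend on the manifold, the flow, $p$, and the orders of differences and derivatives. They do not depend on the functions, the steps, or the degrees.

\section{Approximation by eigenfunctions of the Laplacian. Moduli of smoothness generated by a flow}

In this section $0<p<\infty$, and $M$ is a closed connected smooth Riemannian manifold of dimension $m$. Let $\mathcal L$ be the nonnegative Laplace--Beltrami operator, and let $\{e_l\}$ be a real orthonormal basis of $L_2(M)$ with $\mathcal Le_l=\lambda_l^2e_l$, $\lambda_l\ge0$. Put
$$
\Sigma_\lambda=\operatorname{span}\{e_l:\lambda_l\le\lambda\},\qquad
\E_\lambda(f)_p=\inf_{P\in\Sigma_\lambda}\|f-P\|_p .
$$
The space $\Sigma_0$ consists of the constants. By $P_\lambda$ we denote any element of $\Sigma_\lambda$ with $\|f-P_\lambda\|_p=\E_\lambda(f)_p$.

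A \emph{flow over $M$} consists of a closed manifold $N$, not necessarily connected, with a smooth positive density, a submersion $\pi$ of $N$ onto $M$, and a smooth flow $\phi_h$ on $N$ that preserves the density. Let $X$ be the generator of $\phi_h$. We call the flow \emph{spanning} if
\begin{equation}\label{span}
\operatorname{span}\{d\pi(X(z)):\pi(z)=x\}=T_xM\quad\text{for every }x\in M .
\end{equation}
We identify a function $f$ on $M$ with the function $f\circ\pi$ on $N$. Their $L_p$ quasi-norms are equivalent, and both are denoted by $\|f\|_p$. Define
$$
\Delta_h^rf(z)=\sum_{\nu=0}^r(-1)^{r-\nu}\binom r\nu f(\pi\phi_{\nu h}z),\qquad
\w_r(f,t)_p=\sup_{|h|\le t}\|\Delta_h^rf\|_{L_p(N)} .
$$

There are two main examples. First, let $X_1,\dots,X_s$ be divergence-free vector fields that span every tangent space. Take for $N$ the disjoint union of $s$ copies of $M$, with the flow of $X_j$ on the $j$th copy. Then $\w_r$ is equivalent to the largest of the $s$ directional moduli. Second, the geodesic flow on the unit tangent bundle, with the Liouville measure, is spanning. We denote its modulus by $\wG_r$.

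\subsection{Inequalities for the error of the best approximation}

The main result of the paper is the following direct theorem.

\begin{theorem}\label{thJ}
Let the flow be spanning, $0<p<\infty$, and $r\in\N$. Then for all $f\in L_p(M)$ and $\lambda\ge1$,
\begin{equation}\label{mainJ}
\E_\lambda(f)_p\le C\w_r(f,1/\lambda)_p,
\end{equation}
where $C$ does not depend on $f$ and $\lambda$.
\end{theorem}

Until Subsection~2.3 the flow is assumed to be spanning. We begin with three Euclidean facts, in which $\Delta_u^k$ is the usual difference with step $u\in\R^m$. The first is the Jackson theorem on the torus (see \cite{SO} for $p<1$).

\begin{lemma}\label{lemJT}
Let $g\in L_p(\T^m)$ and $K,n\in\N$. There is a trigonometric polynomial $T$ of degree at most $n$ in each variable such that
$$
\|g-T\|_p\le C\sup_{|u|\le1/n}\|\Delta_u^Kg\|_p .
$$
\end{lemma}

The second combines the Nikolskii inequality with a consequence of Peetre's maximal inequality (see \cite[Section~3.3]{ST}).

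\begin{lemma}\label{lemPe}
Let $T$ be a trigonometric polynomial on $\T^m$ of degree at most $\lambda$, $\lambda\ge1$, and let $b>0$. Then
$$
\|T\|_\infty\le C\lambda^{m/p}\|T\|_p,\qquad
\Big\|\sup_{|u|\le b/\lambda}|\nabla T(\cdot+u)|\Big\|_p\le C_b\,\lambda\|T\|_p .
$$
\end{lemma}

The third is a directional Whitney inequality (cf.\ \cite{DP}). We include a short proof. Averaging over the nodes is a standard substitute for bounded linear operators when $p<1$ (cf.\ \cite{Ru}).

\begin{lemma}\label{lemW}
Let $v_1,\dots,v_m$ be a basis of $\R^m$, $S=\{a+\sum\tau_jv_j:|\tau_j|\le\ell\}$, and $g\in L_p(\R^m)$. There is a polynomial $Q$ of total degree at most $m(k-1)$ such that
$$
\int_S|g-Q|^p\,dx\le C(m,k,p)\sum_{j=1}^m\frac1\ell\int_0^{2\ell}\!\!\int_S|\Delta^k_{hv_j}g|^p\,dx\,dh .
$$
\end{lemma}

\begin{proof}
By an affine change of variables, we may take $S=[-1,1]^m$, $\ell=1$, and the standard basis. Let $\Lambda$ be Lagrange interpolation at $k$ nodes chosen uniformly at random in $k$ fixed disjoint closed subintervals of $[-1,1]$. For a function $v$ of one variable, $\mathbb E\|\Lambda v\|^p\le C\|v\|^p$ in $L_p[-1,1]$. Since $\Lambda$ reproduces the polynomials of degree less than $k$, Whitney's theorem with the averaged modulus (see \cite[Ch.~6, \S\S4--5, and Ch.~12, \S5]{DL}) gives
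$$
\mathbb E\|v-\Lambda v\|^p\le C\int_0^2\!\!\int_{-1}^1|\Delta_h^kv|^p\,dx\,dh .
$$
Let $\Lambda_1,\dots,\Lambda_m$ be independent copies of $\Lambda$ acting in the separate variables. Apply both estimates to
$$
g-\Lambda_1\cdots\Lambda_mg=\sum_{j=1}^m\Lambda_1\cdots\Lambda_{j-1}(g-\Lambda_jg),
$$
and take $Q=\Lambda_1\cdots\Lambda_mg$ for a suitable choice of the nodes.
\end{proof}

The operators $U_hF=F\circ\phi_h$ form a group of isometries of $L_p(N)$, and $\Delta_h^r=(U_h-I)^r$. The classical properties of moduli therefore persist:
\begin{gather}
\w_k(f,t)_p\le C\w_r(f,t)_p\le C\|f\|_p,\qquad k\ge r,\label{M1}\\
\w_r(f,Bt)_p\le CB^{\,r-1+1/q}\w_r(f,t)_p,\qquad B\ge1,\label{M2}\\
\w_1(f,s)_p\le C\w_k(f,t)_p+C\frac st\|f\|_p,\qquad 0<s\le t<\infty.\label{M3}
\end{gather}
Inequality \eqref{M1} is obvious. For \eqref{M2}, write $\Delta_{nh}^r=(I+U_h+\dots+U_h^{n-1})^r\Delta_h^r$. The first factor is a polynomial in $U_h$ with at most $rn$ nonzero coefficients, each at most $n^{r-1}$. For the Marchaud inequality \eqref{M3}, note that $(\zeta-1)^j-2^{-j}(\zeta^2-1)^j$ is divisible by $(\zeta-1)^{j+1}$. Hence
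$$
\w_j(f,s)_p^q\le2^{-jq}\w_j(f,2s)_p^q+C\w_{j+1}(f,s)_p^q .
$$
Iterate this until the step lies in $(t/2,t]$. Downward induction on $j$, starting from $j=k$, gives $\w_j(f,s)_p\le C\w_k(f,t)_p+C(s/t)^j\|f\|_p$.

Next we express \eqref{span} in coordinates. Given $x_0\in M$, choose points $z_1,\dots,z_m$ in $\pi^{-1}(x_0)$ such that the vectors $d\pi(X(z_j))$ form a basis. Near $z_j$ there are coordinates $(x,y)$ in which $\pi(x,y)=x$. Let $x$ range over a small coordinate ball $O\Subset(-1,1)^m$ centred at $x_0$, whose closure lies inside the chart. Let $y$ range over a small closed ball $Y_j$, which is a point if $\dim N=m$. For small $|h|$, the maps $\psi_{j,y,h}(x)=\pi\phi_h(x,y)$ are injective on $O$, their Jacobians lie in $[1/2,2]$, and
\begin{equation}\label{psi}
\begin{gathered}
\psi_{j,y,h}(x)=x+hv_{j,y}(x)+O(h^2),\\
|\det(v_{1,y_1}(x),\dots,v_{m,y_m}(x))|\ge c .
\end{gathered}
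\end{equation}
Here the fields $v_{j,y}$ are smooth, and all bounds are uniform in $x$ and in the parameters $y_j\in Y_j$. Writing $\Delta^k_{j,y,h}g(x)$ for the value of $\Delta_h^kg$ at the point $(x,y)$ near $z_j$, we have
\begin{equation}\label{loc}
\int_{Y_j}\int_O|\Delta^k_{j,y,h}g(x)|^p\,dx\,dy\le C\w_k(g,|h|)_p^p .
\end{equation}
Let $O'$ be the ball concentric with $O$ of half the radius. We fix a finite cover of $M$ by such balls $O'$.

The first step is to control oscillations in all directions. The device of composing flows for this purpose is classical (cf.\ \cite{Ho}).

\begin{lemma}\label{lemOne}
Let $g\in L_p(M)$ and
$$
G_s(x)=s^{-m}\int_{\dist(x,x')\le s}|g(x)-g(x')|^p\,dx' .
$$
There is $s_0\in(0,1]$, independent of $g$, such that
\begin{equation}\label{G}
\int_MG_s(x)\,dx\le C\w_1(g,s)_p^p,\qquad 0<s\le s_0 .
\end{equation}
Moreover, for every $r\in\N$,
\begin{equation}\label{low}
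\E_0(g)_p\le C\lambda^{r-1+1/q}\w_r(g,1/\lambda)_p,\qquad\lambda\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $y_j\in Y_j$, and for $h=(h_1,\dots,h_m)$ put $\Psi_h=\psi_{m,y_m,h_m}\circ\dots\circ\psi_{1,y_1,h_1}$. Let $x\in O'$ and let $s$ be small. By \eqref{psi} and the inverse function theorem, the image of the cube $[-Cs,Cs]^m$ under $h\mapsto\Psi_h(x)$ contains the ball of radius $s$ about $x$. This map has a bounded Jacobian, so
$$
G_s(x)\le Cs^{-m}\int_{[-Cs,Cs]^m}|g(\Psi_hx)-g(x)|^p\,dh .
$$
Telescoping and changing variables in each term, we get
$$
\int_{O'}|g(\Psi_hx)-g(x)|^p\,dx\le C\sum_{j=1}^m\int_O|\Delta^1_{j,y_j,h_j}g(x)|^p\,dx .
$$
Average over $y_1,\dots,y_m$, apply \eqref{loc} and \eqref{M2}, and sum over the cover. This gives \eqref{G}.

Now cover $M$ by finitely many open balls of radius $s_0/2$. By \eqref{G} and Fubini's theorem, on each of them $g$ is within $C\w_1(g,1)_p$ of a constant in $L_p$. The constants of two intersecting balls differ by at most $C\w_1(g,1)_p$. As $M$ is connected, $\E_0(g)_p\le C\w_1(g,1)_p$. Subtract the best constant from $g$ and apply \eqref{M3} with $s=1$ and $t=B\ge1$:
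$$
\E_0(g)_p\le C\w_r(g,B)_p+CB^{-1}\E_0(g)_p .
$$
For a fixed large $B$ the last term is absorbed, and \eqref{low} follows from \eqref{M2}.
\end{proof}

To pass between eigenfunctions and trigonometric polynomials, we need only rough spectral bounds. By Weyl's law and the Sobolev embedding, $\dim\Sigma_\lambda\le C\lambda^m$ and $\|P\|_\infty\le C\lambda^m\|P\|_2$ for $P\in\Sigma_\lambda$, $\lambda\ge1$. For $p<2$ we also have $\|P\|_2\le\|P\|_\infty^{1-p/2}\|P\|_p^{p/2}$. Hence, for every $p$,
\begin{equation}\label{Nik}
\sum_l|\langle P,e_l\rangle|\le C\lambda^{m+2m/p}\|P\|_p,\qquad P\in\Sigma_\lambda .
\end{equation}

\begin{lemma}\label{lemOsc}
Let $O$ be a coordinate ball whose closure lies inside its chart. There is $c_0\in(0,1)$ with the following property. If $\xi\in\R^m$, $\rho=\max(|\xi|,\lambda_l)\ge1$, and $\min(|\xi|,\lambda_l)\le c_0\rho$, then for all $a\in C_c^\infty(O)$ and $L\in\N$,
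$$
\Big|\int_Oa(x)e^{i\xi\cdot x}e_l(x)\,dx\Big|\le C_L\,\rho^{-L}\|a\|_{C^{2L}} .
$$
\end{lemma}

\begin{proof}
A smooth positive density can be included in $a$, so we may take $dx$ to be the Riemannian measure. Let $|\xi|_x$ be the Riemannian length of the covector $\xi$. For small $c_0$ we have $\big||\xi|_x^2-\lambda_l^2\big|\ge c\rho^2$. Put $b=a/(|\xi|_x^2-\lambda_l^2)$. Then
$$
(\mathcal L-\lambda_l^2)(be^{i\xi\cdot x})=(a-a_1)e^{i\xi\cdot x},\qquad
\|a_1\|_{C^j}\le C_j\rho^{-1}\|a\|_{C^{j+2}},
$$
with $a_1\in C_c^\infty(O)$. The left-hand side is orthogonal to $e_l$, so replacing $a$ by $a_1$ does not change the integral. Repeat this $L$ times and use $\|e_l\|_1\le C$.
\end{proof}

The next lemma is a Jackson inequality with a remainder. On a ball of radius $t$, the flows differ from commuting translations by $O(t^2)$, and \eqref{M3} controls the effect of such a displacement.

\begin{lemma}\label{lemRem}
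Let $k\in\N$. For all $g\in L_p(M)$ and $\lambda\ge1$,
\begin{equation}\label{rem}
\E_\lambda(g)_p\le C\big(\w_k(g,1/\lambda)_p+\lambda^{-1}\|g\|_p\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $t=1/\lambda$ and $R=\w_k(g,t)_p+t\|g\|_p$. Since $\E_\lambda(g)_p\le\|g\|_p$, we may assume that $t$ is small. If $\chi$ is a fixed smooth function, then $|\chi(\pi\phi_{\nu h}z)-\chi(\pi z)|\le Ct$ for $|h|\le t$ and $0\le\nu\le k$. Hence $\w_k(\chi g,t)_p\le CR$. By a partition of unity, we may therefore assume that $g$ is supported in a fixed compact subset of one of the balls $O'$. We regard $g$ also as a function on $\R^m$.

Let $K=m(k-1)+1$. We first show that
\begin{equation}\label{eucl}
\sup_{|u|\le t}\|\Delta_u^Kg\|_{L_p(\R^m)}\le CR .
\end{equation}
For $a\in t\mathbb Z^m\cap O'$, consider the parallelepiped
$$
S_a=\Big\{a+\sum_{j=1}^m\tau_jv_{j,y_j}(a):|\tau_j|\le bt\Big\}.
$$
By \eqref{psi}, we can fix $b$, independently of $a$ and of the $y_j$, so that $S_a$ contains the ball of radius $(\sqrt m+K)t$ about $a$. By \eqref{loc} and \eqref{M2}, we can then choose $y_j\in Y_j$ so that
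\begin{equation}\label{choice}
\frac1t\int_0^{2bt}\!\!\int_O|\Delta^k_{j,y_j,h}g(x)|^p\,dx\,dh\le CR^p,\qquad j=1,\dots,m .
\end{equation}
From now on we omit $y_j$ from the notation.

For $x\in S_a$, $0\le h\le2bt$, and $0\le\nu\le k$, formula \eqref{psi} gives
$$
\dist\big(\psi_{j,\nu h}(x),\,x+\nu hv_j(a)\big)\le s/2,\qquad\text{where } s=Ct^2 .
$$
If $\dist(x_1,x_2)\le s/2$, then averaging over the ball of radius $s/2$ about $x_1$ shows that $|g(x_1)-g(x_2)|^p\le C(G_s(x_1)+G_s(x_2))$. Consequently,
$$
|\Delta^k_{hv_j(a)}g(x)|^p\le C|\Delta^k_{j,h}g(x)|^p
+C\sum_{\nu=0}^k\Big(G_s(\psi_{j,\nu h}(x))+G_s(x+\nu hv_j(a))\Big).
$$
Thus Lemma~\ref{lemW} provides polynomials $Q_a$ of total degree less than $K$ such that
$$
\int_{S_a}|g-Q_a|^p\,dx\le\frac Ct\sum_{j=1}^m\int_0^{2bt}\!\!\int_{S_a}|\Delta^k_{j,h}g|^p\,dx\,dh
+C\int_{|x-a|\le Ct}G_s\,dx .
$$
As $a$ varies, these domains of integration have bounded overlap. By \eqref{G} and \eqref{M3}, we have $\int_MG_s\le C\w_1(g,Ct^2)_p^p\le CR^p$. Together with \eqref{choice}, this yields
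$$
\sum_a\int_{S_a}|g-Q_a|^p\,dx\le CR^p .
$$
For $|u|\le t$, the balls $|x-a|\le\sqrt m\,t$ cover the support of $\Delta_u^Kg$. On each of them $\Delta_u^Kg=\Delta_u^K(g-Q_a)$, and this difference involves only points of $S_a$. This proves \eqref{eucl}.

Extend $g$ periodically. By \eqref{eucl}, Lemma~\ref{lemJT}, and the dilation inequality for translations, there is a polynomial $T=\sum_{|\xi|\le c_0\lambda}\widehat T(\xi)e^{i\xi\cdot x}$ with $\|g-T\|_{L_p(\T^m)}\le CR$. Since $R\le C\|g\|_p$, Lemma~\ref{lemPe} gives $\sum|\widehat T(\xi)|\le C\lambda^{m+m/p}\|g\|_p$. Fix $\eta\in C_c^\infty(O)$ equal to $1$ on $O'$. Then $\|g-\eta T\|_{L_p(M)}\le CR$. By Lemma~\ref{lemOsc} with a large $L$,
$$
\Big\|\sum_{\lambda_l>\lambda}\langle\eta T,e_l\rangle e_l\Big\|_\infty
\le C\lambda^{m+m/p}\|g\|_p\sum_{\lambda_l>\lambda}\lambda_l^{m-L}\le C\lambda^{-1}\|g\|_p .
$$
Hence the orthogonal projection of $\eta T$ onto $\Sigma_\lambda$ is within $CR$ of $g$.
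\end{proof}

The last lemma contains inequalities of Bernstein and Stechkin--Nikolskii type; for the circle, see \cite{DHI}. On a general manifold, differentiation does not preserve $\Sigma_\lambda$, and an error term appears. We absorb it by means of \eqref{integ} below, which is the counterpart of the estimate for a dyadic block in the proof of \cite[Theorem~2.1]{K}.

\begin{lemma}\label{lemSN}
Let $r\in\N$, $\lambda\ge1$, and $P\in\Sigma_\lambda$. Then
\begin{gather}
\|X^rP\|_p\le C\lambda^r\|P\|_p,\label{Bern}\\
\w_r(P,t)_p\asymp t^r\|X^rP\|_p,\qquad 0<t\le1/\lambda .\label{SN}
\end{gather}
\end{lemma}

\begin{proof}
The spaces $\Sigma_\lambda$ increase with $\lambda$. In view of \eqref{M2}, it therefore suffices to consider large $\lambda$. For $0\le j\le r$, put
$$
H_j(z)=\sup_{|s|\le r/\lambda}|X^{j+1}P(\phi_sz)| .
$$
We claim that
\begin{equation}\label{H}
\|H_j\|_p\le C\lambda\big(\|X^jP\|_p+\lambda^{-1/q}\|P\|_p\big).
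\end{equation}

Take a finite smooth partition of unity on $N$ whose members $\eta$ are supported in small charts with $\pi(x,y)=x$. We regard each chart as a part of a torus. There
$$
\eta X^je_l=\sum_{|\alpha|\le j}a_\alpha(x,y)\,\partial_x^\alpha e_l(x),
$$
with fixed smooth compactly supported coefficients $a_\alpha$. Let $\lambda_l\le\lambda$, and consider the Fourier coefficient of this function at a frequency $(\xi,\zeta)$ with $\rho=\max(|\xi|,|\zeta|)>\lambda/c_0$. Integration by parts in $x$ removes the derivatives from $e_l$ at the cost of a factor $O(\rho^j)$. If $|\xi|=\rho$, we then apply Lemma~\ref{lemOsc}. If $|\zeta|=\rho$, we integrate by parts in $y$. In both cases the coefficient is $O(\rho^{-L})$ for every $L$. By \eqref{Nik},
$$
\eta X^jP=T+V,\qquad\|V\|_{C^1}\le C\lambda^{-1/q}\|P\|_p,
$$
where $T$ is a trigonometric polynomial of degree at most $\lambda/c_0$. Apply Lemma~\ref{lemPe} to $T$, and sum over $\eta$ using $X^{j+1}P=\sum_\eta X(\eta X^jP)$. This proves \eqref{H}. Since $|X^{j+1}P|\le H_j$, inequality \eqref{Bern} follows by induction on $j$.

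Neither side of \eqref{SN} changes when a constant is added to $P$. We may thus assume that $\|P\|_p=\E_0(P)_p$. The formula
$$
\Delta_h^rP(z)=\int_0^h\!\!\cdots\!\int_0^hX^rP(\phi_{s_1+\dots+s_r}z)\,ds_1\cdots ds_r
$$
and \eqref{H} show that, for $|h|\le1/\lambda$,
\begin{equation}\label{Tay}
\|\Delta_h^rP-h^rX^rP\|_p\le C\lambda|h|^{r+1}\big(\|X^rP\|_p+\lambda^{-1/q}\|P\|_p\big).
\end{equation}
Now pass from the step $1/\lambda$ to the step $1$. By \eqref{low} and \eqref{Tay},
$$
\|P\|_p\le C\lambda^{r-1+1/q}\w_r(P,1/\lambda)_p\le C\lambda^{1/q-1}\|X^rP\|_p+C\lambda^{-1}\|P\|_p .
$$
For large $\lambda$ this gives
\begin{equation}\label{integ}
\|P\|_p\le C\lambda^{1/q-1}\|X^rP\|_p .
\end{equation}
Hence the right-hand side of \eqref{Tay} is at most $C\lambda|h|^{r+1}\|X^rP\|_p$. The upper bound in \eqref{SN} follows. So does the lower bound for $t\le c/\lambda$ with a small $c$. By monotonicity of the modulus, the lower bound extends to $t\le1/\lambda$.
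\end{proof}

\begin{proof}[Proof of Theorem~\ref{thJ}]
Put $\beta=r-1+1/q$, and fix an integer $k>\beta$. We may assume that $f$ is not constant. By \eqref{low}, the ratio
$$
a(\lambda)=\frac{\E_\lambda(f)_p}{\w_r(f,1/\lambda)_p}
$$
is well defined and satisfies $a(\lambda)\le C\lambda^\beta$ for $\lambda\ge1$.

Let $B\ge2$. Apply Lemma~\ref{lemRem}, with $B\lambda$ in place of $\lambda$, to $g=f-P_\lambda$:
$$
\E_{B\lambda}(f)_p\le C\Big(\w_k\Big(f,\frac1{B\lambda}\Big)_p+\w_k\Big(P_\lambda,\frac1{B\lambda}\Big)_p+\lambda^{-1}\E_\lambda(f)_p\Big).
$$
By \eqref{SN} for the order $k$ and by \eqref{M1},
$$
\w_k\Big(P_\lambda,\frac1{B\lambda}\Big)_p\le CB^{-k}\w_k\Big(P_\lambda,\frac1\lambda\Big)_p
\le CB^{-k}\Big(\w_r\Big(f,\frac1\lambda\Big)_p+\E_\lambda(f)_p\Big).
$$
We combine these estimates, divide by $\w_r(f,1/(B\lambda))_p$, and use \eqref{M1} and \eqref{M2}. The result is
$$
a(B\lambda)\le C_1+C_1B^\beta\big(B^{-k}+\lambda^{-1}\big)a(\lambda),
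$$
where $C_1\ge1$ is independent of $f$, $B$, and $\lambda$. Fix $B$ with $C_1B^{\beta-k}\le1/4$, and put $\lambda_*=4C_1B^\beta$. Then
$$
a(B\lambda)\le C_1+\tfrac12a(\lambda),\qquad\lambda\ge\lambda_* .
$$
On $[1,B\lambda_*]$ the function $a$ is bounded by a constant independent of $f$. By induction over the intervals $[B^j\lambda_*,B^{j+1}\lambda_*]$, the same is true on $[1,\infty)$.
\end{proof}

\subsection{Inequalities for moduli of smoothness}

For $0<p<1$, the usual $K$-functionals degenerate and are replaced by realizations \cite{DHI}. Theorem~\ref{thJ} gives a realization of every modulus generated by a spanning flow.

\begin{theorem}\label{thR}
Under the assumptions of Theorem~\ref{thJ},
$$
\w_r(f,1/\lambda)_p\asymp\|f-P_\lambda\|_p+\lambda^{-r}\|X^rP_\lambda\|_p .
$$
\end{theorem}

\begin{proof}
By \eqref{M1}, the quantities $\w_r(f,1/\lambda)_p^q$ and $\w_r(P_\lambda,1/\lambda)_p^q$ differ by at most $C\|f-P_\lambda\|_p^q$. It remains to apply \eqref{SN} and \eqref{mainJ}.
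\end{proof}

The inverse theorem follows from Lemma~\ref{lemSN} by Bernstein's classical argument.

\begin{theorem}\label{thI}
Under the assumptions of Theorem~\ref{thJ}, for every $n\in\N$,
$$
\w_r(f,1/n)_p\le Cn^{-r}\Big(\sum_{\nu=0}^n(\nu+1)^{rq-1}\E_\nu(f)_p^q\Big)^{1/q}.
$$
\end{theorem}

\begin{proof}
Lemma~\ref{lemSN} and \eqref{M1} give
\begin{equation}\label{BernD}
\w_r(P,t)_p\le C(\lambda t)^r\|P\|_p,\qquad P\in\Sigma_\lambda,\quad\lambda\ge1,\quad t>0 .
\end{equation}
Let $2^j\le n<2^{j+1}$, and write
$$
f-P_0=(f-P_{2^j})+(P_1-P_0)+\sum_{i=1}^j(P_{2^i}-P_{2^{i-1}}).
$$
Apply \eqref{M1} to the first term and \eqref{BernD} to the others. We obtain
$$
\w_r(f,1/n)_p^q\le Cn^{-rq}\Big(\E_0(f)_p^q+\sum_{i=0}^j2^{irq}\E_{2^i}(f)_p^q\Big).
$$
The assertion follows because $\E_\nu(f)_p$ is nonincreasing.
\end{proof}

\begin{corollary}\label{corLip}
Under the assumptions of Theorem~\ref{thJ}, for $0<\alpha<r$ the following two conditions are equivalent:

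$(i)$ $\E_\lambda(f)_p=O(\lambda^{-\alpha})$ as $\lambda\to\infty$;

$(ii)$ $\w_r(f,t)_p=O(t^\alpha)$ as $t\to0$.
\end{corollary}

\subsection{The sharpness of the spanning condition}

\begin{proposition}\label{prSharp}
Suppose that a flow over $M$ satisfies \eqref{mainJ} for some $0<p<\infty$ and $r\in\N$, with $C$ independent of $f$ and $\lambda$. Then the flow is spanning.
\end{proposition}

\begin{proof}
Suppose that \eqref{span} fails at $x_0$. Choose a coordinate ball $O$ about $x_0$ such that $X(x_1\circ\pi)=0$ on $\pi^{-1}(x_0)$. For a nonzero $a\in C_c^\infty(O)$, let $f_\mu=ae^{i\mu x_1}$.

First consider the geodesic flow. At a unit tangent vector $(x,v)$ we have $|\Delta^1_{1/\mu}f_\mu|\to|a(x)|\,|e^{iv_1}-1|$ as $\mu\to\infty$. Hence $\liminf\wG_1(f_\mu,1/\mu)_p\ge c\|a\|_p$, with $c$ independent of $a$. By \eqref{M1} and \eqref{BernD} for this flow,
$$
\wG_1(f_\mu,1/\mu)_p\le C\E_{\mu/B}(f_\mu)_p+CB^{-1}\|a\|_p,\qquad 1\le B\le\mu .
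$$
So we can fix $B$, independently of $a$, such that $\liminf\E_{\mu/B}(f_\mu)_p\ge c\|a\|_p$.

Now return to the given flow, and let $\varepsilon>0$. If the support of $a$ is close enough to $x_0$, then $|X(x_1\circ\pi)|\le\varepsilon$ above it. Therefore $|\Delta_h^1f_\mu(z)|\le B\varepsilon|a(\pi z)|+o(1)$, uniformly in $z$ and $|h|\le B/\mu$. By \eqref{M1},
$$
\limsup_{\mu\to\infty}\w_r(f_\mu,B/\mu)_p\le CB\varepsilon\|a\|_p .
$$
For small $\varepsilon$ this contradicts \eqref{mainJ}.
\end{proof}

\section{Approximation by spherical polynomials. Rotation moduli of smoothness}

Now let $M=\Sp$. The eigenvalues of $\mathcal L$ are $n(n+d-2)$, so $\Sigma_n\subset\Pi_n\subset\Sigma_{dn}$. For a skew-symmetric matrix $A$ put $D_Au(x)=\nabla u(x)\cdot Ax$, and write $D_{ij}=D_{A_{ij}}$. Every finite set $\mathcal A$ of skew-symmetric matrices that contains all the $A_{ij}$ defines a spanning flow, as in the first example of Section~2. We denote its modulus by $\w_r^{\mathcal A}$. For $\mathcal A=\{A_{ij}\}$ this modulus is equivalent to $\wE_r$.

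\subsection{Inequalities for the error of the best approximation}

The following theorem answers the question stated in the introduction.

\begin{theorem}\label{thS}
Let $0<p<\infty$, $r\in\N$, and $f\in L_p(\Sp)$. Then for every $n\in\N$,
\begin{gather*}
E_n(f)_p\le C\wE_r(f,1/n)_p\le C\wD_r(f,1/n)_p,\\
\wD_r(f,1/n)_p\le Cn^{-r}\Big(\sum_{\nu=0}^n(\nu+1)^{rq-1}E_\nu(f)_p^q\Big)^{1/q},
\end{gather*}
where $C$ depends only on $d$, $p$, and $r$.
\end{theorem}

To apply the results of Section~2 to $\wD_r$, we reduce it to finitely many one-parameter groups.

\begin{lemma}\label{lemFin}
For every $r\in\N$ there is a finite set $\mathcal A\supset\{A_{ij}\}$ of skew-symmetric matrices of norm one such that, for all smooth $u$ and all $x\in\Sp$,
\begin{equation}\label{fin}
\sup_{\|A\|\le1}|D_A^ru(x)|\le C\max_{A\in\mathcal A}|D_A^ru(x)| .
\end{equation}
For this set, $\wD_r(f,t)_p\asymp\w_r^{\mathcal A}(f,t)_p$ whenever $0<p<\infty$ and $0<t\le1$.
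\end{lemma}

\begin{proof}
The function $A\mapsto D_A^ru(x)$ is a homogeneous polynomial of degree $r$. Such polynomials form a finite-dimensional space, so they are determined by their values on a suitable finite set of matrices of norm one. Equivalence of norms gives \eqref{fin}.

Clearly $\w_r^{\mathcal A}\le C\wD_r$. For the converse, let $\lambda=1/t$ and $\|A\|\le1$. The operator $D_A$ preserves $\Sigma_\lambda$ and is a combination of the $D_{ij}$ with bounded coefficients. By \eqref{Bern}, $\|D_AP\|_p\le C_2\lambda\|P\|_p$ for $P\in\Sigma_\lambda$. Write $(e^\zeta-1)^r=\sum_{j\ge r}c_j\zeta^j$, where $0\le c_j\le r^j/j!$. On $\Sigma_\lambda$ we have $\Delta^r_{h,A}=(e^{hD_A}-I)^r$. Thus, for $|h|\le t$,
$$
\|\Delta^r_{h,A}P_\lambda\|_p^q\le\sum_{j\ge r}\big(c_jt^j(C_2\lambda)^{j-r}\big)^q\|D_A^rP_\lambda\|_p^q\le Ct^{rq}\|D_A^rP_\lambda\|_p^q .
$$
By \eqref{fin} and Theorem~\ref{thR},
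$$
\wD_r(f,t)_p\le C\|f-P_\lambda\|_p+Ct^r\max_{A\in\mathcal A}\|D_A^rP_\lambda\|_p\le C\w_r^{\mathcal A}(f,t)_p,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thS}]
The direct inequality follows from Theorem~\ref{thJ}, since $E_n(f)_p\le\E_n(f)_p$. By Lemma~\ref{lemFin} and \eqref{BernD}, we have $\wD_r(P,t)_p\le C(\nu t)^r\|P\|_p$ for $P\in\Pi_\nu$, $\nu\ge1$, and $t\le1$. The inverse inequality now follows from the decomposition used for Theorem~\ref{thI}, with best approximations from $\Pi_{2^i}$.
\end{proof}

The modulus $\wE_r$ involves only differences along circles. Theorem~\ref{thS} therefore carries the estimates of \cite{K} over to the sphere, with exponents that do not depend on the dimension.

\begin{corollary}
Let $0<p<1$, $k,r\in\N$, and $f\in L_p(\Sp)$. Suppose that for all $i<j$ and almost all $x$, the function $\theta\mapsto f(e^{\theta A_{ij}}x)$ has an absolutely continuous derivative of order $r-1$, and that $D_{ij}^rf\in L_p(\Sp)$. Then for every $n\in\N$,
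$$
E_n(f)_p\le Cn^{-r-\frac1p+1}\max_{i<j}\Big(\int_0^{1/n}\frac{\wE_k(D_{ij}^rf,t)_p^p}{t^{2-p}}\,dt\Big)^{1/p}.
$$
\end{corollary}

\begin{proof}
Fix $i<j$ and put $u_x(\theta)=f(e^{\theta A_{ij}}x)$. By \cite[Corollary~2.2]{K}, the usual moduli in $L_p(\T)$ satisfy
$$
\w_{r+k}(u_x,\delta)_p^p\le C\delta^{rp+1-p}\int_0^\delta\w_k(u_x^{(r)},t)_p^p\,t^{p-2}\,dt .
$$
Also, $\w_k(u,t)_p^p\le Ct^{-1}\int_0^t\|\Delta_h^ku\|_p^p\,dh$ (see \cite[Ch.~6, \S5, and Ch.~12, \S5]{DL}). Insert this bound and integrate over $x\in\Sp$, using the rotation invariance of the measure. Then apply Theorem~\ref{thS} with the order $r+k$ and $\delta=1/n$.
\end{proof}

Theorem~\ref{thS} also passes to the unit ball $\mathbb B\subset\R^l$, $1\le l<d$, with the weight $w(y)=(1-|y|^2)^{(d-l-2)/2}$. The unweighted case is $d=l+2$. Following \cite{DX}, we measure the smoothness of a function $f$ on $\mathbb B$ by that of its lift $F(y,y')=f(y)$ to $\Sp$.

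\begin{corollary}
Let $0<p<\infty$ and $f\in L_p(\mathbb B,w\,dy)$. The inequalities of Theorem~\ref{thS} for $F$ remain true if each $E_\nu(F)_p$ is replaced by the error of the best approximation of $f$ in $L_p(\mathbb B,w\,dy)$ by algebraic polynomials of degree at most $\nu$.
\end{corollary}

\begin{proof}
It suffices to show that the two errors are equivalent. With $\xi$ ranging over the unit sphere of $\R^{d-l}$,
$$
\int_\Sp u=\int\!\!\int_{\mathbb B}u\big(y,\sqrt{1-|y|^2}\,\xi\big)w(y)\,dy\,d\xi .
$$
One inequality follows by lifting polynomials. For the other, let $P\in\Pi_\nu$. Then
$$
Q_\xi(y)=\tfrac12\Big(P\big(y,\sqrt{1-|y|^2}\,\xi\big)+P\big(y,-\sqrt{1-|y|^2}\,\xi\big)\Big)
$$
is a polynomial in $y$ of degree at most $\nu$. The mean over $\xi$ of $\int_{\mathbb B}|f-Q_\xi|^pw\,dy$ is at most $C\|F-P\|_p^p$, so some $\xi$ satisfies the same bound.
\end{proof}

\subsection{Inequalities between the two moduli of smoothness}

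\begin{theorem}\label{thEq}
Let $0<p\le\infty$ and $r\in\N$. The inequality
\begin{equation}\label{eqv}
\wD_r(f,t)_p\le C\wE_r(f,t)_p,\qquad f\in L_p(\Sp),\quad0<t\le1,
\end{equation}
holds with $C$ independent of $f$ and $t$ if and only if $r=1$ or $1<p<\infty$.
\end{theorem}

We use the following theorem of Ornstein \cite{Or} for $p=1$ and of de Leeuw and Mirkil \cite{dLM} for $p=\infty$.

\begin{lemma}\label{lemOr}
Let $p=1$ or $p=\infty$, and let $Q,Q_1,\dots,Q_s$ be homogeneous differential operators of the same order with constant coefficients. If $\|Q\varphi\|_p\le C\max_j\|Q_j\varphi\|_p$ for all $\varphi\in C_c^\infty(\R^m)$, then $Q$ is a linear combination of the $Q_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thEq}]
Let $r=1$. The map $(\theta_{ij})\mapsto\prod_{i<j}e^{\theta_{ij}A_{ij}}$ is a local diffeomorphism at zero. So for small $h$ and $\|A\|\le1$, the rotation $e^{hA}$ is such a product with $|\theta_{ij}|\le C|h|$. Telescoping gives \eqref{eqv}, because both moduli satisfy \eqref{M2}.

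Let $1<p<\infty$. The operator $\mathcal D=\sum_{i<j}D_{ij}^{2r}$ is elliptic and self-adjoint. If $\mathcal Du=0$, then integration by parts gives $D_{ij}^ru=0$ for all $i<j$. Thus $u$ is a periodic polynomial along every orbit, and hence $u$ is constant. The inverse $\mathcal D^{-1}$ on functions of mean zero, extended by zero on the constants, is a pseudodifferential operator of order $-2r$. For smooth $u$,
$$
D_A^ru=\sum_{i<j}\big(D_A^r\mathcal D^{-1}D_{ij}^r\big)D_{ij}^ru .
$$
The operators in parentheses have order zero and are therefore bounded on $L_p$ (see \cite[Ch.~XI]{Ta}). Hence $\max_{A\in\mathcal A}\|D_A^ru\|_p\le C\max_{i<j}\|D_{ij}^ru\|_p$. Now \eqref{eqv} follows from Lemma~\ref{lemFin} and from Theorem~\ref{thR}, applied to both flows.

Finally, let $r\ge2$, let $p\le1$ or $p=\infty$, and suppose that \eqref{eqv} holds. Put $m=d-1\ge2$. For $\varphi\in C_c(\R^m)$ and small $\varepsilon$, define $f_\varepsilon(x',x_d)=\varphi(x'/\varepsilon)$ if $x_d>0$, and $f_\varepsilon=0$ otherwise. Use the coordinates $x'/\varepsilon$ near the north pole, and let $\varepsilon\to0$. Let $v\in\R^m$ be a unit vector. The rotation by the angle $\varepsilon h$ in the plane of $v$ and the pole converges to the translation by $hv$. For $i<j<d$, the rotation $e^{\varepsilon hA_{ij}}$ converges to the identity. Both limits are locally uniform in the point and in $h$. Apply \eqref{eqv} to $f_\varepsilon$ with the step $\varepsilon t$, multiply by $\varepsilon^{-m/p}$, and pass to the limit. With $\mathbf e_1,\dots,\mathbf e_m$ the standard basis and $v=(\mathbf e_1+\mathbf e_2)/\sqrt2$, we get
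\begin{equation}\label{flat}
\|\Delta_{tv}^r\varphi\|_p\le C\max_{j\le m}\,\sup_{|h|\le t}\|\Delta^r_{h\mathbf e_j}\varphi\|_p,\qquad t>0 .
\end{equation}

If $p=1$ or $p=\infty$, take $\varphi$ smooth, divide by $t^r$, and let $t\to0$. This gives $\|(\partial_1+\partial_2)^r\varphi\|_p\le C\max_j\|\partial_j^r\varphi\|_p$, contrary to Lemma~\ref{lemOr}.

If $p<1$, take $\varphi(x)=\prod_jS(x_j)$, where $S$ is the B-spline of degree $r-1$ with knots $0,1,\dots,r$. The difference $\Delta_h^rS$ is $O(|h|^{r-1})$ and is supported on a set of measure $O(|h|)$. So the right-hand side of \eqref{flat} is $O(t^{r-1+1/p})=o(t^r)$. On $(0,1)^m$, however, $\varphi=c(x_1\cdots x_m)^{r-1}$. Since $2r-2\ge r$, we have $(\partial_1+\partial_2)^r\varphi>0$ there. Thus the left-hand side of \eqref{flat} is at least $ct^r$ for small $t$, a contradiction.
\end{proof}

\subsection{The sharp rate of decay of Ditzian's modulus}

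\begin{theorem}\label{thSat}
Let $0<p<1$, $r\in\N$, $\gamma=\max(r,1/p)$, and $f\in L_p(\Sp)$.

$(i)$ If $\wD_r(f,t)_p=o(t^\gamma)$ as $t\to0$, then $f$ is constant almost everywhere. There are nonconstant functions with $\wD_r(f,t)_p=O(t^\gamma)$.

$(ii)$ If $r<\alpha\le1/p$, then $\wD_r(f,t)_p=O(t^\alpha)$ if and only if $\wD_1(f,t)_p=O(t^\alpha)$.
\end{theorem}

The reason is a pointwise inequality that has no analogue on the circle.

\begin{lemma}\label{lemPt}
For every smooth function $u$ on $\Sp$ and every $x\in\Sp$,
$$
|\nabla u(x)|\le C\sup_{\|A\|\le1}|D_A^ru(x)| .
$$
\end{lemma}

\begin{proof}
Let $v$ be a unit tangent vector at $x$. Since $d\ge3$, it lies in a two-dimensional plane orthogonal to $x$. Let $B$ be a generator of the rotations of this plane with $\|B\|=1$. Then $Bx=0$. Choose a skew-symmetric $A$ with $\|A\|=1$ and $B^{r-1}Ax=v$. The coefficient of $s$ in the polynomial $s\mapsto D_{B+sA}^ru(x)$ is
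$$
\sum_{j=0}^{r-1}D_B^jD_AD_B^{r-1-j}u(x)=D_AD_B^{r-1}u(x)=\nabla u(x)\cdot v .
$$
The first equality holds because the field $D_B$ vanishes at $x$. The second follows by repeated use of $\nabla(D_Bg)(x)\cdot\tau=\nabla g(x)\cdot B\tau$, which is valid for tangent vectors $\tau$ for the same reason. The polynomial has degree at most $r$, so this coefficient is bounded by a constant times its maximum modulus on $[-1,1]$. On that interval $\|B+sA\|\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thSat}]
Suppose that $\wD_r(f,t)_p=o(t^r)$. By Lemma~\ref{lemFin} and Theorem~\ref{thR}, $\max_{A\in\mathcal A}\|D_A^rP_\lambda\|_p\to0$ as $\lambda\to\infty$. Lemma~\ref{lemPt} and \eqref{fin} then give $\|\nabla P_\lambda\|_p\to0$. Therefore, by \eqref{Bern},
$$
\|\nabla P_\lambda\|_p^p\le\sum_{j=0}^\infty\|\nabla(P_{2^{j+1}\lambda}-P_{2^j\lambda})\|_p^p
\le C\sum_{j=0}^\infty(2^j\lambda)^p\E_{2^j\lambda}(f)_p^p .
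$$
Take $\lambda=1/t$. Applying Lemma~\ref{lemFin} and Theorem~\ref{thR} with the order $1$, and Theorem~\ref{thJ} with the order $r$, we obtain
\begin{equation}\label{down}
\wD_1(f,t)_p^p\le C\sum_{j=0}^\infty2^{jp}\wD_r(f,2^{-j}t)_p^p,\qquad0<t\le1 .
\end{equation}

Since $\alpha>r\ge1$ in $(ii)$, that assertion follows from \eqref{down} and the inequality $\wD_r\le C\wD_1$.

Under the hypothesis of $(i)$, the modulus $\wD_r(f,t)_p$ is both $o(t^r)$ and $o(t^{1/p})$. As $1/p>1$, inequality \eqref{down} gives $\wD_1(f,t)_p=o(t^{1/p})$. By \eqref{low} with the order $1$, we conclude that $\E_0(f)_p=0$.

Finally, every smooth function satisfies $\wD_r(f,t)_p=O(t^r)$, and the indicator of a hemisphere satisfies $\wD_r(f,t)_p\le C\wD_1(f,t)_p=O(t^{1/p})$. One of these two examples has the order $O(t^\gamma)$.
\end{proof}

\end{document}
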